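\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{\bf Meromorphic solutions of nonlinear differential equations
with large Fuchs indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent{\bf Abstract.}
For a class of autonomous algebraic differential equations of arbitrary
order with movable poles of order $p$, we show that if none of
$1,\dots,2p+2$ is a Fuchs index, then every meromorphic solution is
elliptic or degenerate elliptic. We bound the number of these solutions
and give their closed form. Any number of larger integer indices is
allowed. The result covers every equation
$u^{(n)}+c_{n-1}u^{(n-1)}+\dots+c_1u'=P(u)$ with $n\ge3$ and $P$ a
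nonlinear polynomial.

\smallskip
\noindent{\footnotesize
{\it Mathematics Subject Classification:} 30D35, 34M05.}
\end{quotation}

\section{Introduction}
\label{secIntro}

Fronts, pulses and wave trains of an autonomous evolution equation are
governed by an autonomous ordinary differential equation (ODE) in the
variable $z=x-ct$. This ODE is seldom integrable, but it often has a few
solutions in closed form, and one would like to be sure that none has been
missed. For meromorphic solutions, by which we always mean meromorphic in
the whole plane, the usual answer is that they lie in the class $W$. This
class is made of the elliptic functions, the rational functions of one
exponential $e^{\kappa z}$, and the rational functions.

Eremenko \cite{Eremenko} proved this for the Kuramoto--Sivashinsky
equation. His method needs two properties: the ODE has a single term of top
degree, and only finitely many Laurent series with a pole at a given point
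satisfy it (see the review \cite{CMNW}). Conte and Ng \cite{ConteNg}
considered the complete third order equation
\begin{multline}
d_0u'''+d_1uu''+d_2{u'}^2+d_3u^2u'+d_4u^4\\
+c_1u''+c_2uu'+c_3u^3+c_4u'+c_5u^2+c_6u+c_7=0
\label{eqComplete}
\end{multline}
in the case $d_1=d_2=d_3=0$, $d_0d_4\ne0$. They proved that its meromorphic
solutions are in $W$, and listed them. Their choice of the $d_j$ ensures
that no Fuchs index is a positive integer. Such an index can introduce an
arbitrary coefficient in the Laurent series, and the second property is
then lost.

This obstacle has been overcome for particular equations. A first integral
fixes the arbitrary coefficient for the stationary Swift--Hohenberg
equation \cite{CNW} and for the Kawahara equation \cite{DKKawahara}.
Eremenko, Liao and Ng \cite{ELN} treated the solutions with a pole of
$F(u,u^{(n)})=0$, and the entire solutions of these equations were
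classified recently \cite{ENZ,Marques}. Ng and Wu \cite{NgWu} studied
equations which factorize. Halburd and Wang \cite{HalburdWang}, and Meng
\cite[\S4.2]{Meng} for a system with one positive integer index, construct
explicit small functions from the Laurent series. Equations with infinitely
many Laurent series are also the subject of Demina's paper \cite{Demina},
whose text we have not been able to consult.

Here we show that only the \emph{small} positive integer indices are an
obstacle. No first integral or factorization is required, and the order and
the number of arbitrary coefficients are unrestricted. To our knowledge no
criterion of this kind was available.

Fix integers $p\ge1$ and $m\ge2$. A \emph{differential polynomial} is a
polynomial in $u,u',u'',\dots$ with constant complex coefficients. We give
$u^{(j)}$ the \emph{weight} $p+j$, and add weights in a monomial. The weight
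of a polynomial is the largest weight of its monomials, and the polynomial
is \emph{homogeneous} if they all have the same weight. Our equation is
\begin{equation}
E(u)\equiv u^m+Q(u)=0,
\label{eqODE}
\end{equation}
where $Q$ has weight at most $mp$ and does not contain the monomial $u^m$.
Thus $\deg Q\le m-1$. For $d_4\neq0$, equation (\ref{eqComplete}) is the
general case $p=1$, $m=4$.

At a pole of $u$ of order $k$, a monomial of degree $d$ and weight $w$ has
a pole of order $w+d(k-p)$. If $k>p$, nothing can cancel $u^m$, so the
poles of a solution have order at most $p$. We assume that

\smallskip
\noindent(H)\quad
\emph{no meromorphic solution of {\rm(\ref{eqODE})} has a pole of order
less than $p$.}

\smallskip
\noindent
This is automatic if $p=1$. It is also automatic if $Q$ contains the linear
term $u^{(mp-p)}$, because nothing can cancel that term when $k<p$. At a
pole $z_0$ we then have
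\begin{equation}
u(z)=\sum_{j\ge0}u_j(z-z_0)^{j-p},\qquad u_0\ne0.
\label{eqLaurent}
\end{equation}
Let $E^0$ be the part of $E$ of weight $mp$, and define polynomials $A$ and
$\chi_a$ by
\[
E^0(az^{-p}+\varepsilon z^{j-p})
=A(a)z^{-mp}+\varepsilon\chi_a(j)z^{j-mp}+O(\varepsilon^2).
\]
The polynomial $A$ is monic of degree $m$, and $u_0$ is one of its distinct
nonzero roots $a_1,\dots,a_q$. The \emph{Fuchs indices} of $a_i$ are the
zeros of $\chi_{a_i}$. Let $e_i$ be the number of distinct positive integer
indices of $a_i$, and let $e=\max e_i$. If $e=0$ (or $q=0$), put $B=q$.
Otherwise let $\rho$ be the smallest of all the positive integer indices
and, when $\rho>2p+2$, put
\begin{equation}
B=q\binom{K+e}{e},\qquad
K=\left\lceil\frac{p(q+1)}{\rho-2p-2}\right\rceil .
\label{eqBound}
\end{equation}

\begin{thm}
\label{thmMain}
Assume {\rm(H)}, and assume that none of the integers $1,2,\dots,2p+2$ is a
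Fuchs index of any $a_i$. Then every meromorphic solution of
{\rm(\ref{eqODE})} belongs to the class $W$. Moreover, at most $B$
meromorphic solutions have a pole at the origin, and each nonconstant
meromorphic solution is a translate of one of them. It has the form
\begin{equation}
u(z)=C+\sum_{\nu=1}^{s}\sum_{j=0}^{p-1}
u_{j,\nu}\frac{(-1)^{p-1-j}}{(p-1-j)!}\,Z^{(p-1-j)}(z-z_\nu),
\qquad 1\le s\le B,
\label{eqClosed}
\end{equation}
where $Z(z)$ is the Weierstrass function $\zeta(z)$, or
$\frac\kappa2\coth\frac{\kappa z}2$, or $1/z$. Each $u_{0,\nu}$ is one of
the $a_i$, and it determines $u_{1,\nu},\dots,u_{p-1,\nu}$.
\end{thm}

The theorem of Conte and Ng corresponds to $p=1$, $q=3$, $e=0$. Their
result on the class $W$ extends in two directions. The first keeps two
dominant terms and allows any order.

\begin{thm}
\label{thmOrder}
Let $n\ge3$, $m\ge2$, $c\ne0$ and $p=n/(m-1)$, not necessarily an integer.
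Let $R$ be any differential polynomial of weight less than $mp$. Then every
meromorphic solution of
\begin{equation}
u^{(n)}=cu^m+R(u)
\label{eqOrder}
\end{equation}
belongs to $W$. Up to translation there are at most $5(m-1)$ nonconstant
ones, and they have the form {\rm(\ref{eqClosed})} with $s\le5(m-1)$. In
particular this holds for
\[
u^{(n)}+c_{n-1}u^{(n-1)}+\dots+c_1u'=P(u),
\]
for all constants $c_j$ and all polynomials $P$ of degree $m$.
\end{thm}

For odd $n$, Theorem \ref{thmOrder} follows from Eremenko's method. For
even $n$ there is the index $n+2p$, and the theorem is new as far as we
know. With $n=4$ it applies to the travelling waves, of any speed, of the
Swift--Hohenberg and extended Fisher--Kolmogorov equations, and of the
Kawahara equation with dissipative terms. It is false for $n=2$.

The second direction keeps the order three and allows all dominant terms.

\begin{thm}
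\label{thmThird}
Let $d_4\ne0$. Assume that no nonzero root $a$ of
\[
d_4a^3-d_3a^2+(2d_1+d_2)a-6d_0=0
\]
satisfies
\begin{equation}
d_0(j^2-7j+18)+d_1a(j-4)-2d_2a+d_3a^2=0
\label{eqQuadratic}
\end{equation}
with $j\in\{1,2,3,4\}$. Then, for all $c_1,\dots,c_7$, every meromorphic
solution of {\rm(\ref{eqComplete})} belongs to $W$, and up to translation
at most $45$ are nonconstant.
\end{thm}

The number $2p+2$ in Theorem \ref{thmMain} cannot be lowered for $p=1$ or
$p=2$, see section \ref{secSmall}.

The proof compares the number of differential polynomials of bounded weight
with the number of linear conditions which make them vanish at all poles.
Counting polynomials with prescribed poles along a family of Laurent series
is familiar from the work of Adler and van Moerbeke on integrable systems
\cite{AvMV}. Showing that an auxiliary function is small, and hence zero,
is a classical device of Nevanlinna theory. The new ingredient is the lower
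bound of section \ref{secAux}, which makes the count decisive.

We use the standard notation and results of Nevanlinna theory \cite{Laine}.
In particular $S(r,f)$ is a quantity which is $o(T(r,f))$ outside a set of
finite measure. We need the following case of Clunie's lemma
\cite[Lemma 2.4.2]{Laine}.

\begin{lemma}
\label{lemClunie}
Let $f$ be a transcendental meromorphic function with $f^kP_1(f)=P_2(f)$,
where $P_1,P_2$ are differential polynomials and $\deg P_2\le k$. Then
$m(r,P_1(f))=S(r,f)$.
\end{lemma}

\begin{lemma}
\label{lemVanish}
Let $u$ be a nonconstant meromorphic solution of {\rm(\ref{eqODE})}.

{\rm(a)} The function $u$ has a pole. If it is transcendental, then
$T(r,u)=N(r,u)+S(r,u)$. If it is rational, it is bounded at infinity.

{\rm(b)} If $F$ is a differential polynomial and $F(u)$ vanishes at every
pole of $u$, then $F(u)\equiv0$.
\end{lemma}

\begin{proof}
Let $u$ be transcendental. Lemma \ref{lemClunie}, applied to
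$u^{m-1}u=-Q(u)$, gives $m(r,u)=S(r,u)$, whence (a). By the lemma on the
logarithmic derivative, $m(r,F(u))=S(r,u)$. Under the hypothesis of (b),
$F(u)$ is entire. If it were not zero, we would get
\[
N(r,u)\le pN(r,1/F(u))+O(1)\le p\,m(r,F(u))+O(1)=S(r,u),
\]
contrary to (a).

Let $u$ be rational. If $u\to\infty$ at infinity, then
$Q(u)=O(|u|^{m-1})$ there, which contradicts (\ref{eqODE}). So $u$ is
bounded at infinity and has a pole. In (b), $F(u)$ is then a bounded entire
function with a zero.
\end{proof}

Let $\M$ be the set of meromorphic solutions of (\ref{eqODE}) with a pole
at the origin. In section \ref{secCount} we prove that
\begin{equation}
\#\M\le B.
\label{eqFinite}
\end{equation}
Granting this, the first part of Theorem \ref{thmMain} follows by the
argument of \cite{Eremenko,ConteNg}, which we recall. Let $u$ be a
nonconstant meromorphic solution and $\Lambda$ its group of periods. Each
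pole $z_0$ gives an element $u(z+z_0)$ of $\M$, and two poles give the same
element exactly when they are congruent modulo $\Lambda$. Hence $u$ has $s$
poles modulo $\Lambda$, with $1\le s\le B$.

If $\Lambda$ has rank two, $u$ is elliptic. If $\Lambda=\{0\}$, then
$N(r,u)=O(\log r)$, and $u$ is rational by Lemma \ref{lemVanish}(a). If
$\Lambda=(2\pi i/\kappa)\mathbb{Z}$, write $u(z)=f(e^{\kappa z})$, where $f$
is meromorphic in $\C\setminus\{0\}$ with $s$ poles. We have $N(r,u)=O(r)$,
hence $T(r,u)=O(r)$ by Lemma \ref{lemVanish}(a) and the monotonicity of
$T$. If $f$ takes a value $b$ at $l$ points, then
$N(r,1/(u-b))\ge(l|\kappa|/\pi-o(1))r$. By the first main theorem, $f$
therefore takes each value finitely often. By Picard's theorem it has no
essential singularity at $0$ or $\infty$, so it is rational. In all cases
$u\in W$.

\section{Number of meromorphic solutions}
\label{secCount}

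We now prove (\ref{eqFinite}). Let $\M_i$ be the set of $u\in\M$ with
$u_0=a_i$. We write $\N=\{0,1,\dots\}$ and $t_+=\max(t,0)$.

\subsection{Laurent series}
\label{secLaurent}

Regard the $u_j$ as indeterminates, give $u_j$ the \emph{rank} $j$, and add
ranks in a monomial. Let $F$ be a differential polynomial of weight at most
$M$, and $F^0$ its part of weight $M$. Substituting $u=\sum u_jz^{j-p}$
gives
\begin{equation}
F(u)=\sum_{j\ge0}F_jz^{j-M},\qquad F_j\in\C[u_0,\dots,u_j].
\label{eqExpand}
\end{equation}
A monomial of $F$ of weight $w$ contributes to $F_j$ only terms of rank
$j-(M-w)$. Hence $F_j$ has rank at most $j$, and its part of rank $j$ is
$F^0_j$.

Fix $i$ and put $u_0=a_i$. For $j\ge1$, the coefficient $E_j$ is the sum of
$\chi_{a_i}(j)u_j$ and a polynomial in $u_1,\dots,u_{j-1}$ of rank at most
$j$. Let $r_1<\dots<r_{e_i}$ be the positive integer indices of $a_i$, and
put $h_l=u_{r_l}$. For $\alpha\in\N^{e_i}$ the monomial $h^\alpha$ has
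degree and rank
\[
|\alpha|=\sum_l\alpha_l,\qquad \rk\alpha=\sum_lr_l\alpha_l .
\]
The dependence of these objects on $i$ is left implicit.

Solve $E_j=0$ successively for the $j\ge1$ which are not indices. We obtain
polynomials $U_j(h)$ of rank at most $j$, with $U_0=a_i$ and $U_{r_l}=h_l$,
such that $u_j=U_j(h)$ for every $u\in\M_i$. (The compatibility conditions
$E_{r_l}=0$ are not needed.) We may thus identify $\M_i$ with a subset of
$\C^{e_i}$. If $e=0$, this already proves (\ref{eqFinite}), so we assume
$e\ge1$.

Let $V_j$ be the part of $U_j$ of rank $j$, and let $O(h^d)$ denote terms of
degree at least $d$ in $h$. The only monomial of rank $r_l$ and degree one
is $h_l$, so
\begin{equation}
\sum_{j\ge0}V_jz^{j-p}=a_iz^{-p}+\sum_lh_lz^{r_l-p}+O(h^2).
\label{eqV}
\end{equation}
For a homogeneous differential polynomial $F$ of weight $M$ define
\[
\Phi_i(F)=\sum_{j\ge0}F_j(V_0,\dots,V_j)\in\C[[h]].
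\]
In other words, we evaluate $F$ on the series (\ref{eqV}) and then put
$z=1$. The $j$-th term of the sum is homogeneous of rank $j$. The map
$\Phi_i$ is linear in each weight, and $\Phi_i(FG)=\Phi_i(F)\Phi_i(G)$. The
remark following (\ref{eqExpand}) gives:

\smallskip
\noindent($*$)\quad
\emph{If $F$ has weight at most $M$, then $F_j(U_0,\dots,U_j)$ has rank at
most $j$, and its part of rank $j$ is the part of rank $j$ of
$\Phi_i(F^0)$.}

\subsection{Pole conditions}
\label{secPole}

Order the monomials $h^\alpha$ by increasing degree, those of equal degree
by increasing rank, and break the remaining ties lexicographically. Every
nonzero power series has a \emph{first monomial} for this order.

Call a monomial $h^\alpha$ of rank $j$ \emph{reducible} if there is a
polynomial of rank $j$ which vanishes on $\M_i$ and whose part of rank $j$
has $h^\alpha$ as its first monomial. Let $\Sigma_i\subset\N^{e_i}$ be the
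set of exponents of the other monomials. These are the standard monomials
of Gr\"obner basis theory, but we only need the following observation.

As a function on $\M_i$, a reducible monomial is a linear combination of
monomials of smaller rank and of later monomials of the same rank. There
are finitely many monomials of each rank. By induction, every polynomial of
rank at most $j$ therefore agrees on $\M_i$ with a linear combination of
the $h^\alpha$ with $\alpha\in\Sigma_i$ and $\rk\alpha\le j$. Since
polynomials interpolate arbitrary values on finite sets,
\begin{equation}
\#\M_i\le\#\Sigma_i .
\label{eqMSigma}
\end{equation}
Let $\Sigma$ be the set of pairs $(i,\alpha)$ with $\alpha\in\Sigma_i$. We
say that $F$ \emph{vanishes on $\M$} if $F(u)\equiv0$ for all $u\in\M$.

\begin{lemma}
\label{lemUpper}
Let $\mathcal F$ be a vector space of differential polynomials of weight at
most $N$, no nonzero element of which vanishes on $\M$. Then
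\[
\dim\mathcal F\le\sum_{(i,\alpha)\in\Sigma}(N+1-\rk\alpha)_+ .
\]
\end{lemma}

\begin{proof}
Use (\ref{eqExpand}) with $M=N$, and send $F\in\mathcal F$ to the
collection of functions $F_j(U_0,\dots,U_j)$ on $\M_i$, for $0\le j\le N$
and $1\le i\le q$. By ($*$), the function with indices $i,j$ lies in a
space of dimension at most $\#\{\alpha\in\Sigma_i:\rk\alpha\le j\}$. These
numbers add up to the stated bound, so it suffices to show that the map is
injective.

If $F$ is in the kernel, then $F(u)=O(z)$ at the origin for every
$u\in\M$. If $z_0$ is any pole of $u\in\M$, then $u(z+z_0)$ also belongs to
$\M$. Hence $F(u)$ vanishes at all the poles of $u$. By Lemma
\ref{lemVanish}(b), $F$ vanishes on $\M$, and so $F=0$.
\end{proof}

\noindent{\bf Remark.}
Lemma \ref{lemUpper} does not use the size of the indices. Its bound is
$O(N^{e+1})$, while the number of monomials in $u,\dots,u^{(e+1)}$ of weight
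at most $N$ grows like $N^{e+2}$. Hence, under (H) and for any finite $e$,
all nonconstant meromorphic solutions of (\ref{eqODE}) satisfy one
autonomous algebraic ODE of order at most $e+1$.

\subsection{Auxiliary polynomials}
\label{secAux}

We next build a large space $\mathcal F$. It rests on the polynomials
\[
Y_1=puu''-(p+1){u'}^2,\qquad Y_l=\frac{d^{\,l-1}}{dz^{l-1}}Y_1 .
\]
The polynomial $Y_l$ is homogeneous of weight $2p+1+l$. A direct
computation gives
\[
Y_1(az^{-p}+\varepsilon z^{j-p})
=\varepsilon\,pa\,j(j+1)z^{j-2p-2}+O(\varepsilon^2).
\]
By (\ref{eqV}), for every $i$ and $l$,
\begin{equation}
\Phi_i(Y_l)=\lambda_l+O(h^2),\qquad
\lambda_l=pa_i\sum_{\nu=1}^{e_i}r_\nu(r_\nu+1)\pi_l(r_\nu)h_\nu,
\label{eqLinear}
\end{equation}
where $\pi_1=1$ and $\pi_l(x)=(x-2p-2)\cdots(x-2p-l)$ has degree $l-1$.

The idea is that $Y_1,\dots,Y_l$ detect the coefficient $h_l$, although
their weights are smaller than its rank. Let
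\[
w(\alpha)=\sum_l(2p+1+l)\alpha_l
\]
be the weight of $Y^\alpha=\prod_lY_l^{\alpha_l}$, and let
$g=\rho-2p-2\ge1$. Since $r_l\ge\rho+l-1$, we have
\begin{equation}
w(\alpha)\le\rk\alpha-g|\alpha| .
\label{eqGain}
\end{equation}

\begin{lemma}
\label{lemAux}
Let $1\le i\le q$, $\alpha\in\N^{e_i}$ and $M\ge w(\alpha)+ip$. There is a
homogeneous differential polynomial $F_{i,\alpha,M}$ of weight $M$ such
that

{\rm(a)} the first monomial of $\Phi_i(F_{i,\alpha,M})$ is $h^\alpha$;

{\rm(b)} $\Phi_k(F_{i,\alpha,M})=O(h^{|\alpha|})$ for all $k$;

{\rm(c)} $\Phi_k(F_{i,\alpha,M})=O(h^{|\alpha|+1})$ for $k<i$.
\end{lemma}

\begin{proof}
We first separate the leading coefficients. For an integer $t\ge ip$ and
$1\le b\le i$, the monomial $u^{b-1}u^{(t-bp)}$ has weight $t$. The constant
term of its image under $\Phi_k$ is $\gamma_{b,t}a_k^b$, where
$\gamma_{b,t}\ne0$ does not depend on $k$. The polynomial
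$x\prod_{k<i}(x-a_k)$ is a combination of $x,\dots,x^i$, and does not
vanish at $a_i$. Hence a combination $G_t$ of these monomials satisfies
\[
\Phi_i(G_t)=1+O(h),\qquad \Phi_k(G_t)=O(h)\quad(k<i).
\]

Now consider the linear forms $\lambda_l$ attached to $a_i$. For
$l\le e_i$, the polynomial $\prod_{\nu<l}(x-r_\nu)$ is a combination of
$\pi_1,\dots,\pi_l$. By (\ref{eqLinear}), some combination of
$\lambda_1,\dots,\lambda_l$ therefore has the form
\[
\mu_l=h_l+\sum_{\nu>l}b_{l\nu}h_\nu .
\]
The product $\mu^\alpha=\prod_l\mu_l^{\alpha_l}$ is the sum of $h^\alpha$
and of monomials of the same degree and larger rank. Expanding each factor
in terms of $\lambda_1,\dots,\lambda_l$, we can also write
\[
\mu^\alpha=\sum_\beta\theta_\beta\lambda^\beta,\qquad
|\beta|=|\alpha|,\quad w(\beta)\le w(\alpha),
\]
with constants $\theta_\beta$. Define
\[
F_{i,\alpha,M}=\sum_\beta\theta_\beta Y^\beta G_{M-w(\beta)} .
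\]
Then $\Phi_i(F_{i,\alpha,M})=\mu^\alpha+O(h^{|\alpha|+1})$, which gives (a).
Since $\Phi_k(Y^\beta)=O(h^{|\alpha|})$ for every $k$, (b) and (c) follow
as well.
\end{proof}

\begin{lemma}
\label{lemIndep}
No nontrivial linear combination of the polynomials $F_{i,\alpha,M}$, with
$(i,\alpha)\in\Sigma$ and $M\ge w(\alpha)+ip$, vanishes on $\M$.
\end{lemma}

\begin{proof}
Suppose that such a combination $F$ vanishes on $\M$. Let $M$ be the
largest weight which occurs with a nonzero coefficient, and $F^0$ the sum
of the terms of weight $M$. Among the pairs $(i,\alpha)$ occurring in
$F^0$, keep those with the smallest $|\alpha|$. Among these keep those with
the smallest $i$, and finally choose the one whose monomial $h^\alpha$ comes
first.

Let $(i',\alpha')$ be another pair occurring in $F^0$. If
$|\alpha'|>|\alpha|$, or if $|\alpha'|=|\alpha|$ and $i'>i$, then
$\Phi_i(F_{i',\alpha',M})=O(h^{|\alpha|+1})$ by (b) or (c) of Lemma
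\ref{lemAux}. In the remaining case $i'=i$, and by (a) all the monomials of
$\Phi_i(F_{i,\alpha',M})$ come after $h^\alpha$. Thus $h^\alpha$ is the
first monomial of $\Phi_i(F^0)$.

Put $j=\rk\alpha$. The polynomial $F_j(U_0,\dots,U_j)$ vanishes on $\M_i$,
being a Laurent coefficient of $F(u)$. By ($*$) it has rank $j$, and its
part of rank $j$ has $h^\alpha$ as its first monomial. So $h^\alpha$ is
reducible, contrary to $\alpha\in\Sigma_i$.
\end{proof}

\subsection{Comparison of the two counts}
\label{secCompare}

Apply Lemma \ref{lemUpper} to the span of the polynomials of Lemma
\ref{lemIndep} with $M\le N$. For every $N\ge0$ we obtain
\[
\sum_{(i,\alpha)\in\Sigma}(N+1-w(\alpha)-ip)_+
\le\sum_{(i,\alpha)\in\Sigma}(N+1-\rk\alpha)_+ .
\]
Let $0<x<1$. Multiply by $x^N$ and sum over $N$. Since
$\sum_N(N+1-b)_+x^N=x^b/(1-x)^2$ for $b\in\N$, this gives
\[
\sum_{\Sigma}x^{w(\alpha)+ip}\le\sum_{\Sigma}x^{\rk\alpha}<\infty .
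\]
By (\ref{eqGain}) and the inequality $\exp y\ge1+y$,
\[
x^{w(\alpha)+ip}\ge x^{\rk\alpha}x^{ip-g|\alpha|}
\ge x^{\rk\alpha}\Bigl(1+(g|\alpha|-ip)\log\frac1x\Bigr).
\]
All the series involved converge absolutely, and therefore
\[
\sum_{\Sigma}(g|\alpha|-ip)\,x^{\rk\alpha}\le0 .
\]
With finitely many exceptions the coefficients $g|\alpha|-ip$ are at least
$1$. Letting $x\to1$, we conclude by monotone convergence that $\Sigma$ is
finite and that
\[
\sum_{\Sigma}(g|\alpha|-ip)\le0 .
\]

The numbering of the $a_i$ was arbitrary, and the set of exponents attached
to a root does not depend on it. Reversing the numbering gives the same
inequality with $q+1-i$ in place of $i$. Adding the two, we find that the
mean value of $|\alpha|$ on $\Sigma$ (if $\Sigma$ is not empty) is at most
\[
\frac{p(q+1)}{2g}\le\frac K2 .
\]

Finally, view $\Sigma$ as a subset of $\{1,\dots,q\}\times\N^e$. This
product contains exactly $B$ pairs with $|\alpha|\le K$. By symmetry among
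the $e+1$ numbers $\alpha_1,\dots,\alpha_e,K-|\alpha|$, the mean of
$|\alpha|$ over these pairs is $Ke/(e+1)\ge K/2$. Suppose that
$\#\Sigma>B$. Then the $B$ elements of $\Sigma$ of smallest degree have
mean degree at least $K/2$, and all the others have degree greater than
$K$. This is a contradiction. Hence $\#\Sigma\le B$, and (\ref{eqFinite})
follows from (\ref{eqMSigma}).

\section{Explicit solutions in the class $W$}
\label{secExplicit}

\subsection{Closed form}
\label{secClosed}

It remains to establish (\ref{eqClosed}). This is Hermite's partial
fraction decomposition, used for the same purpose in
\cite{DKExplicit,CMNW}. Let $z_1,\dots,z_s$ represent the poles of a
nonconstant meromorphic solution $u$ modulo its periods, and let
$u_{j,\nu}$ be the coefficients of (\ref{eqLaurent}) at $z_\nu$. As none of
$1,\dots,p-1$ is an index, $u_{0,\nu}$ determines
$u_{1,\nu},\dots,u_{p-1,\nu}$. Choose $Z$ according to the periods of $u$.
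The double sum in (\ref{eqClosed}) then has the same principal parts as
$u$.

If $u$ is elliptic, its residues add up to zero, so the double sum is
elliptic too. If $u$ is rational, both functions are bounded at infinity.
If $u=f(e^{\kappa z})$, then $f$ is finite at $0$ and $\infty$. Indeed, near
a pole of $f$ at one of these points all the derivatives of $u$ would be
$O(|u|)$, and nothing could cancel $u^m$. The double sum is also a rational
function of $e^{\kappa z}$ which is finite at $0$ and $\infty$. In each case
the difference is a bounded entire function, hence a constant. This
completes the proof of Theorem \ref{thmMain}.

\medskip
\noindent{\bf Remark.}
The bound $B$ depends only on $E^0$, so the search for all meromorphic
solutions is a finite algebraic problem. In the elliptic case, translate
$z$ so that no $z_\nu$ is a period, and use
\[
\zeta(z-z_\nu)=\zeta(z)-\zeta(z_\nu)
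+\frac{\wp'(z)+\wp'(z_\nu)}{2(\wp(z)-\wp(z_\nu))}.
\]
The terms $\zeta(z)$ cancel, and the $\zeta(z_\nu)$ are absorbed in $C$.
Substitution in (\ref{eqODE}) then gives finitely many algebraic equations
for $C$, $g_2$, $g_3$, $\wp(z_\nu)$, $\wp'(z_\nu)$. In the other two cases
the unknowns are $C,\kappa,e^{\kappa z_\nu}$, or $C,z_\nu$. One must also
require that the poles be distinct, and that $g_2^3\ne27g_3^2$ or
$\kappa e^{\kappa z_\nu}\ne0$ respectively. Eliminating the unknowns yields
necessary and sufficient conditions on the coefficients, like those listed
in \cite{ConteNg}. We do not carry out this elimination here.

\subsection{Equations of order $n$}
\label{secOrder}

We prove Theorem \ref{thmOrder}. The comparison of pole orders in section
\ref{secIntro} is valid for rational $p$, and shows that every pole has
order $p$. If $p$ is not an integer there is no pole. The proof of Lemma
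\ref{lemVanish}(a) only uses $\deg Q\le m-1$, so all meromorphic solutions
are then constant.

Let $p$ be an integer. Then (H) holds, and the $q=m-1$ leading coefficients
are the roots of $ca^{m-1}=(-1)^np(p+1)\cdots(p+n-1)$. Since $mp=p+n$, the
Fuchs indices are the solutions of
\[
(j-p)(j-p-1)\cdots(j-p-n+1)=(-1)^n(p+1)(p+2)\cdots(p+n).
\]
For $1\le j<p$ the left side is too small in modulus, and for
$p\le j<p+n$ it vanishes. For $j\ge p+n$ it is positive and increasing, and
it equals $(p+1)\cdots(p+n)$ at $j=n+2p$.

Hence for odd $n$ we have $e=0$ and $B=m-1$. For even $n\ge4$ we have $e=1$
and $\rho=n+2p>2p+2$. As $p\le n$,
\[
K=\left\lceil\frac{n+p}{n-2}\right\rceil\le4,\qquad
B=(m-1)(K+1)\le5(m-1),
\]
and Theorem \ref{thmMain} applies.

\medskip
\noindent{\bf Remark.}
For even $n$, the leading coefficient need not determine the solution. The
equation $u''''=840u^2-690$ has $q=1$, and it admits the two solutions
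$\wp(z;10,0)^2-1$ and $\wp(z;-10,0)^2+1$. Their Laurent series first differ
at the index $12$.

\subsection{The complete third order equation}
\label{secThird}

We prove Theorem \ref{thmThird}. Here $p=1$, so (H) holds. Up to the factor
$1/d_4$, $A(a)$ is $a$ times the cubic in the statement, and $\chi_a(j)$ is
\[
d_0(j-1)(j-2)(j-3)+d_1a(j^2-3j+4)-2d_2a(j-1)+d_3a^2(j-3)+4d_4a^3 .
\]
Subtracting four times the cubic leaves $j+1$ times the left side of
(\ref{eqQuadratic}). The hypothesis thus says that none of $1,2,3,4$ is an
index. Theorem \ref{thmMain} applies with $q\le3$, $e\le2$ and $K\le4$, so
that $B\le3\binom62=45$.

\medskip
\noindent{\bf Remark.}
Two arbitrary coefficients can occur in the same series. For the dominant
terms
\[
u'''-4uu''+2{u'}^2+12u^4
\]
the leading coefficients are $1$ and $(-1\pm\sqrt{-1})/2$, and
(\ref{eqQuadratic}) reads $j^2-7j+18=4a(j-3)$. Its roots are $5$ and $6$
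for $a=1$, and are not real for the other two values of $a$.

\subsection{Small Fuchs indices}
\label{secSmall}

The following second order equations are classical. Let
\[
G^0=u''+\lambda uu'+\mu u^3,\qquad \mu\ne0,
\]
for which $p=1$. The leading coefficients satisfy $\mu a^2-\lambda a+2=0$,
and their indices are $-1$ and $4-\lambda a$. If $G^0(v)=0$, then
$u=e^zv(e^z)$ satisfies
\[
G\equiv G^0-3u'+2u-\lambda u^2=0 .
\]
When $v$ is elliptic and nonconstant, the number of poles of $u$ in
$|z|\le r$ grows exponentially, so $u\notin W$.

For $(\lambda,\mu)=(0,-2)$ take $v$ with ${v'}^2=v^4+1$. The only positive
index is $4=2p+2$. For $p=2$, the function $u=e^{2z}\wp(e^z;0,1)$ is not in
$W$ and satisfies $u''-5u'+6u=6u^2$, whose only positive index is $6=2p+2$
(compare \cite{AZ}). Thus $2p+2$ cannot be replaced by $2p+1$ in Theorem
\ref{thmMain} for $p=1,2$, and Theorem \ref{thmOrder} fails for $n=2$.

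For $(\lambda,\mu)=(1,-1)$ take $v=\wp'/\wp$ with $g_2=0$, $g_3=1$. The
positive indices are $3$ and $6$. For $(\lambda,\mu)=(3,1)$ the only
positive index is $1$, and we take instead $G=G^0-1$. This equation has the
solution $u=y'/y$, where $y=e^z+e^{\omega z}+e^{\omega^2z}$ and $\omega$ is
a primitive cube root of unity. This $u$ has three different limits along
rays, so it is not in $W$.

In each of the three cases with $p=1$, $u$ also satisfies $G'+\pi uG=0$.
This equation has the form (\ref{eqComplete}) with
\[
(d_0,\dots,d_4)=(1,\ \lambda+\pi,\ \lambda,\ 3\mu+\lambda\pi,\ \mu\pi).
\]
Each former leading coefficient $a$ keeps its indices and acquires the
irrational index $3-\pi a$. The new leading coefficient is $3/\pi$. For this
value and an integer $j$, the left side of (\ref{eqQuadratic}) is a
polynomial of degree two in $1/\pi$ with integer coefficients, so it does
not vanish. Consequently none of the values $j=1,3,4$ can be omitted from
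the hypothesis of Theorem \ref{thmThird}.

We give no such example for $j=2$, and we make no claim that $2p+2$ is
optimal for $p\ge3$. The classification of the meromorphic solutions in the
presence of a small index is not settled here.

\end{document}
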